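\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\om}{\omega}
\newcommand{\su}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{\mathbin{\restriction}}
\newcommand{\frow}{{}^\frown}
\newcommand{\forces}{\Vdash}
\newcommand{\hm}{\mathfrak{hm}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\D}{\mathcal D}
\newcommand{\supt}{\operatorname{supt}}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Homogeneity numbers]{Classifying and separating homogeneity
numbers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E17, 03E35, 05C55; Secondary: 26A16}
\keywords{continuous coloring, homogeneity number, random graph,
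countable support iteration, fusion}

\begin{abstract}
Geschke, Goldstern and Kojman proved that an uncountable homogeneity
number of a continuous pair-coloring on a Polish space equals
$\hm(c_{\min})$ or $\hm(c_{\max})$, and that these two cardinals are
consistently different. We give a simpler proof of both statements.

The classification rests on a counting argument and on writing a
coloring as a sum of two subcolorings of $c_{\max}$. For the
separation we apply a finite Ramsey lemma directly to conditions of a
forcing iteration, so that reals added at limit stages and at successor
stages are treated in the same way. The method also yields their model
in which fewer continuous functions than Lipschitz functions are needed
to cover the plane.
\end{abstract}

\maketitle

\section{Introduction}

Ramsey's theorem supplies one infinite homogeneous set for each
coloring $c:[X]^2\to2$ of the pairs from an infinite set. If $X$ is a
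Polish space and $c$ is continuous, one may try to cover all of $X$
with few homogeneous sets, both colors being allowed. The least size of
such a cover is the \emph{homogeneity number} $\hm(c)$. These numbers
arose in the work of Geschke, Kojman, Kubi\'s and Schipperus
\cite{GKKS} on convex decompositions of planar sets. They were
classified by Geschke, Goldstern and Kojman \cite{GGK}, and studied
further in \cite{dual,clopen}. The purpose of this paper is to simplify
the proof of the main theorem of \cite{GGK}.

\subsection{The results}
For distinct sequences $x,y$ of the same length, $\Delta(x,y)$ is the
first place at which they differ. The coloring $c_{\min}$ on $2^\om$
assigns to $\{x,y\}$ the parity of $\Delta(x,y)$. Every
$\chi:[\om]^2\to2$ gives a coloring of the compact space
$\Omega=\prod_{n\in\om}(n+1)$, namely
\[
c_\chi(x,y)=\chi\bigl(x(n),y(n)\bigr),\qquad\text{where }n=\Delta(x,y).
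\]
When $\chi$ is the random graph, $c_\chi$ is called
$c_{\max}$.\footnote{The definition in \cite{GGK} has the index $n+1$
by a misprint. Our references to \cite{GGK} are to the version of May
2002.}

\begin{main}[\cite{GGK}]\label{A}\leavevmode
\begin{enumerate}
\item If $c$ is a continuous pair-coloring on a Polish space and
$\hm(c)$ is uncountable, then
$\hm(c)\in\{\hm(c_{\min}),\hm(c_{\max})\}$.
\item It is consistent with ZFC that $\hm(c_{\min})=\aleph_1$ and
$\hm(c_{\max})=\aleph_2$.
\end{enumerate}
\end{main}

The other theorem announced in the abstract of \cite{GGK} follows from
the same lemmas with little extra work.

\begin{main}[\cite{GGK}]\label{B}
It is consistent with ZFC that the graphs of $\aleph_1$ continuous real
functions and their reflections in the diagonal cover $\R^2$, while no
$\aleph_1$ Lipschitz functions do so.
\end{main}

\subsubsection{Relation to earlier proofs}
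The proof of Theorem \ref{A}(1) in \cite{GGK} obtains
$\mathfrak d\le\hm(c_{\min})$ from elementary submodels and Kechris'
theorem on superperfect sets. (The stronger inequality
$\operatorname{cof}(\mathcal N)\le\hm(c_{\min})$ is also known; see
\cite{dual}.) It then analyzes connected components of compact spaces
and reduces to almost node-colorings. Here the bound on $\mathfrak d$
is read off from Sierpi\'nski's counting argument, which is needed
anyway for the inequality $2^{\aleph_0}\le\hm(c_{\min})^+$ of
\cite{GKKS}. Connectedness is avoided by pulling the coloring back to a
closed subset of $\om^\om$, a standard device that is also used in
\cite{GG}. What remains is one identity, Lemma \ref{sum}, whose
alternating blocks come from \cite{GGK}. Lemma \ref{min} and its proof
are also taken from there.

For Theorem \ref{A}(2) we use a version of the forcing of \cite{GGK},
and a Ramsey lemma of Alon that is quoted there and proved below. The
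difference lies in the iteration. In \cite{GGK} the Ramsey lemma is
used to analyze a single step. The iteration is then handled by fusion
in the style of \cite{BL}, with normal conditions, the orders
$\le_{F,\eta}$ and faithful conditions. Both the choice of a color and
the fusion step are done twice, once for limit stages and once for
successor stages. This division persists in later work such as
\cite{GG}.

We apply the Ramsey lemma instead to finite sequences of conditions of
the whole iteration, which we call fans. This selects a color at every
stage by one argument, and none of the apparatus just listed is needed.
Moving a fan to an earlier coordinate adapts a trick from the limit
case in \cite{GGK}. The way conditions are indexed in our fusion lemma
is that of Kanovei's splitting systems \cite{Kanovei}.

\subsubsection{Structure of the paper}
Part I proves Theorem \ref{A}(1). In Part II, Section \ref{sep} proves
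Theorem \ref{A}(2), and Section \ref{plane} adds Theorem \ref{B}. We
assume only textbook facts about Polish spaces and the basic theorems
on iterating proper forcing. No result of \cite{GGK} or \cite{GKKS} is
used without proof.

\bigskip
\begin{center}\Large\sc Part I: Results in ZFC\end{center}

\section{Homogeneity numbers on Polish spaces}

\subsection{Preliminaries}
A coloring $c$ is \emph{continuous} if any two distinct points have
disjoint neighborhoods $U,U'$ with $c$ constant on $U\times U'$. The
closure of a homogeneous set is then homogeneous. No nonempty open set
is homogeneous for $c_{\min}$ or for $c_{\max}$, so by Baire's theorem
their homogeneity numbers are uncountable.

An \emph{embedding} of one coloring into another is an injection that
preserves colors, and its range is a \emph{copy} of the first coloring.
If $c$ embeds into $d$, then $\hm(c)\le\hm(d)$. We write $\chi_n$ for
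the restriction of $\chi:[\om]^2\to2$ to $\{0,\dots,n\}$. All we use
about the random graph $\chi$ is that each finite coloring embeds into
$\chi_n$ for all large $n$.

\subsection{The lower bound}

\begin{lemma}\label{min}
If $c$ is a continuous coloring on a Polish space $X$ and
$\hm(c)>\aleph_0$, then $c_{\min}$ embeds into $c$.
\end{lemma}

\begin{proof}
As $X$ has a countable base, there is a largest open set that can be
covered by countably many homogeneous sets. Its complement $Y$ is
nonempty, and every nonempty relatively open subset of $Y$ contains
pairs of both colors. Fix a complete metric on $Y$. By continuity we
can choose nonempty open $U_s\su Y$ for $s\in2^{<\om}$ such that
$U_{s\frow0}$ and $U_{s\frow1}$ have diameter at most $2^{-|s|}$, their
closures are disjoint subsets of $U_s$, and $c$ has the value
$|s|\bmod2$ on their product. Send $x\in2^\om$ to the point of
$\bigcap_nU_{x\rest n}$.
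\end{proof}

\subsection{Covering a square}
Call a subset of $2^\om\times2^\om$ \emph{thin} if it is compact and
either meets every vertical line at most once or meets every horizontal
line at most once. Identify $2^\om$ with its square by separating the
digits in even and in odd places. Two points on a vertical line then
have $c_{\min}$-color $1$, and two points on a horizontal line have
color $0$. So closed $c_{\min}$-homogeneous sets are thin, and
$\hm(c_{\min})$ thin sets cover the square.

\begin{lemma}\label{count}
Suppose that $\kappa$ thin sets cover $2^\om\times2^\om$, where
$\aleph_0\le\kappa<2^{\aleph_0}$. Then $2^{\aleph_0}=\kappa^+$, and
$\om^\om$ is a union of $\kappa$ compact sets.
\end{lemma}

\begin{proof}
Let $A\su2^\om$ with $|A|<2^{\aleph_0}$. Those members of the cover
that meet every horizontal line at most once contain altogether at most
$\kappa\cdot|A|<2^{\aleph_0}$ points of $2^\om\times A$. Choose an $x$
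that is not the first coordinate of any of these points. The vertical
sections at $x$ of the members of the cover are $\kappa$ compact sets
covering $2^\om$, and each of them is a singleton or is disjoint from
$A$. Hence $|A|\le\kappa$, and $2^\om\sm A$ is a union of $\kappa$
compact sets.

Since $A$ was arbitrary, $2^{\aleph_0}=\kappa^+$. If $A$ is the set of
eventually zero sequences, then $2^\om\sm A$ is homeomorphic to
$\om^\om$.
\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{sum}
Let $c$ be a continuous coloring on a compact set $K\su\om^\om$. There
are injections $e_0,e_1:K\to\Omega$ such that for all distinct
$x,y\in K$,
\[
c(x,y)=c_{\max}\bigl(e_0(x),e_0(y)\bigr)
      +c_{\max}\bigl(e_1(x),e_1(y)\bigr).
\]
Consequently $\hm(c)\le\hm(c_{\max})$.
\end{lemma}

\begin{proof}
For each $n$, the function $c$ is uniformly continuous on the compact
set $\{(x,y)\in K^2:x\rest n\ne y\rest n\}$. So there are
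$0=n_0<n_1<\cdots$ such that $c(x,y)$ is determined by
$x\rest n_{k+1}$ and $y\rest n_{k+1}$ whenever $\Delta(x,y)<n_k$. On
the finite set $\{x\rest n_{k+1}:x\in K\}$, give the pair
$\{x\rest n_{k+1},y\rest n_{k+1}\}$ the color $c(x,y)$ if
$\Delta(x,y)<n_k$, and the color $0$ otherwise. Let $\iota_k$ embed
this coloring into $\chi_{m_k}$, where $\chi$ is the random graph and
$m_0<m_1<\cdots$. Put
\[
e_j(x)(m_k)=\iota_k(x\rest n_{k+1})\qquad\text{for }k\equiv j\pmod2,
\]
and let all other digits of $e_j(x)$ be $0$.

Suppose $n_k\le\Delta(x,y)<n_{k+1}$. Under one of the two maps the
images of $x$ and $y$ first differ at $m_k$ and have color $0$. Under
the other they first differ at $m_{k+1}$ and have color $c(x,y)$. This
proves injectivity and the identity. Finally, if $H$ and $H'$ range
over a cover of $\Omega$ by $c_{\max}$-homogeneous sets, then the sets
$e_0^{-1}[H]\cap e_1^{-1}[H']$ are $c$-homogeneous and cover $K$.
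\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(1)]
Let $\kappa=\hm(c_{\min})$. By Lemma \ref{min}, both $\hm(c)$ and
$\hm(c_{\max})$ lie between $\kappa$ and $2^{\aleph_0}$. So we may
assume $\kappa<2^{\aleph_0}$. Then $2^{\aleph_0}=\kappa^+$ by Lemma
\ref{count}, and it suffices to show $\hm(c)\le\hm(c_{\max})$.

Every Polish space is the image of a closed set $X\su\om^\om$ under a
continuous bijection \cite[Theorem 7.9]{Kechris}. Pulling $c$ back to
$X$ preserves continuity and the homogeneity number. By Lemma
\ref{count}, $X$ is a union of $\kappa$ compact sets. Lemma \ref{sum}
now gives $\hm(c)\le\kappa\cdot\hm(c_{\max})=\hm(c_{\max})$.
\end{proof}

\bigskip
\begin{center}\Large\sc Part II: Independence results\end{center}

\section{Separating $\hm(c_{\min})$ from $\hm(c_{\max})$}\label{sep}

\subsection{The forcing}
Fix a nonconstant $\chi:[\om]^2\to2$. From Section \ref{small} on we
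shall specify it. Give $\Omega$ the coloring $c_\chi$ and the metric
$2^{-\Delta(x,y)}$. Let $T_n=\prod_{k<n}(k+1)$ and $T=\bigcup_nT_n$.
Thus $\Omega$ is the set of branches of the tree $T$, and the immediate
successors of $s\in T_n$ are the $s\frow v$ with $v\le n$.

\begin{defn}
The forcing $\QQ$ consists of the nonempty closed sets $K\su\Omega$
such that every nonempty relatively open subset of $K$ contains a copy
of every $\chi_n$. It is ordered by inclusion.

An \emph{$n$-pattern} is a sequence $(K_v)_{v\le n}$ of pairwise
disjoint conditions of diameter at most $2^{-n}$ such that $c_\chi$ has
the constant value $\chi(u,v)$ on $K_u\times K_v$ for $u\ne v$.
\end{defn}

The space $\Omega$ is a condition, and so is every nonempty relatively
clopen subset of a condition. Taking small neighborhoods of the points
of a copy of $\chi_n$, we find an $n$-pattern inside any condition. A
pattern remains one if its entries are strengthened. Also,
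\begin{equation}\label{miss}
\text{if $C$ is closed and $K\not\su C$, then some condition below $K$
is disjoint from $C$.}
\end{equation}
Hence $\QQ$ is separative. By repeated use of \eqref{miss}, a condition
contained in the union of finitely many conditions forces that one of
them is in the generic filter.

\begin{lemma}\label{one}
Let $B$ be a nonempty subtree of $T$ without maximal nodes, and let
$(K_s)_{s\in B}$ be conditions with $K_t\su K_s$ for $s\su t$. Suppose
that for infinitely many $n$, each $s\in B\cap T_n$ has all its
immediate successors in $B$ and $(K_{s\frow v})_{v\le n}$ is an
$n$-pattern. Then
\[
K=\bigcap_n\ \bigcup_{s\in B\cap T_n}K_s
\]
is a condition. It forces that for every $n$ the generic filter
contains some $K_s$ with $s\in B\cap T_n$.
\end{lemma}

\begin{proof}
By compactness $K$ meets every $K_s$. The diameter of $K_s$ tends to
$0$ as $|s|\to\infty$. So an open set $U$ that meets $K$ includes, for
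each large $n$, some $K_s$ with $s\in B\cap T_n$. If $n$ is as in the
hypothesis, choosing a point from each $K\cap K_{s\frow v}$ gives a
copy of $\chi_n$ in $K\cap U$. Thus $K\in\QQ$. The last assertion
follows from the remark preceding the lemma.
\end{proof}

It follows that $\QQ$ is proper. Indeed, let $M$ be a countable
elementary submodel of a large $H(\theta)$ containing $\chi$ and a
condition $K_\emptyset$. List the dense open subsets of $\QQ$ in $M$ as
$D_0,D_1,\dots$. For $s\in T_n$ choose in $M$ an $n$-pattern
$(K_{s\frow v})_{v\le n}$ inside $K_s$ with entries in $D_n$. Lemma
\ref{one}, with $B=T$, gives an $M$-generic condition below
$K_\emptyset$.

\subsection{Iteration}
Let the ground model $V$ satisfy CH. For $\alpha\le\om_2$ let
$\PP_\alpha$ be the countable support iteration of $\QQ$ of length
$\alpha$, with generic filter $G_\alpha$, and write $G=G_{\om_2}$. A
condition $p\in\PP_\alpha$ is a function on $\alpha$. Each $p(\gamma)$
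is a $\PP_\gamma$-name for an element of $\QQ$, and outside the
countable set $\supt(p)$ it is the canonical name for $\Omega$.

We use the basic theorems on proper forcing \cite[Chapter III]{Shelah}
in the following form. Over a model of CH, a countable support
iteration of length $\om_2$ of proper forcings of size at most the
continuum preserves cardinals, and each real of the final model appears
at a stage below $\om_2$. Note also that for a limit ordinal $\gamma$
and $p\in\PP_\gamma$,
\begin{equation}\label{limit}
p\in G_\gamma\quad\Longleftrightarrow\quad
p\rest\xi\in G_\xi\text{ for all }\xi<\gamma.
\end{equation}
For if $r$ forces the right side, then separativity of $\QQ$ gives
$r\rest\xi\forces r(\xi)\su p(\xi)$ for all $\xi<\gamma$, that is,
$r\le p$.

\begin{lemma}\label{large}
In $V[G]$ we have $\hm(c_\chi)\ge\aleph_2$.
\end{lemma}

\begin{proof}
Any $\aleph_1$ closed homogeneous sets all have codes in some
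$V[G_\gamma]$ with $\gamma<\om_2$. No condition of $\QQ$ is
homogeneous, because $\chi$ is nonconstant. By \eqref{miss}, each of
these sets is disjoint from a member of the $\QQ$-generic filter added
at stage $\gamma$, and disjointness of compact sets is absolute. By
compactness the members of that filter, reinterpreted in $V[G]$, have a
common point. This point is not covered.
\end{proof}

\subsubsection{Fans}
Fix $\alpha$ with $0<\alpha\le\om_2$.

\begin{defn}
Let $p\in\PP_\alpha$ and $\beta<\alpha$. An \emph{$(n,\beta)$-fan
below $p$} is a sequence $(p_v)_{v\le n}$ of conditions below $p$ with
a common restriction to $\beta$, called the \emph{root}, which forces
that $(p_v(\beta))_{v\le n}$ is an $n$-pattern.
\end{defn}

If we strengthen the entries of a fan and keep their restrictions to
$\beta$ equal, the result is a fan. In particular, the root may be
replaced by any stronger condition in $\PP_\beta$.

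For each $\gamma$, each $n$ and each $\PP_\gamma$-name $\dot K$ for an
element of $\QQ$, fix once and for all names $(\dot K^n_v)_{v\le n}$
for an $n$-pattern inside $\dot K$. Suppose that $p_0,\dots,p_n$ have
the same restriction to $\gamma+1$. To \emph{split this sequence at
$\gamma$} is to replace $p_v(\gamma)$ by $p_v(\gamma)^n_v$ for each
$v$. This strengthens the entries and produces an $(n,\gamma)$-fan.
Splitting a constant sequence shows that fans exist below every
condition. An $(n,\beta)$-fan can be split at any $\gamma<\beta$.

\subsubsection{The fusion lemma}
Call a set $\D$ of finite sequences from $\PP_\alpha$ \emph{open} if it
is closed under strengthening entries. Call it \emph{rich below $p$} if
it contains an $(n,\beta)$-fan below $p'$ for all $p'\le p$, $n\in\om$
and $\beta<\alpha$.

\begin{lemma}\label{fusion}
Let $\D$ be open and rich below $p$. Then there are conditions
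$(p_s)_{s\in T}$ and $q\le p$ such that $(p_{s\frow v})_{v\le n}\in\D$
for all $n$ and $s\in T_n$, and
\[
q\forces\exists z\in\Omega\ \forall n\ (p_{z\rest n}\in G_\alpha).
\]
\end{lemma}

\begin{proof}
Starting from $p_\emptyset=p$, we choose the $p_s$ level by level,
together with ordinals $\beta_n<\alpha$. For $s,t\in T_n$ write
$s\equiv_\gamma t$ if $s(k)=t(k)$ for all $k<n$ with
$\beta_k\le\gamma$. We require:
\begin{enumerate}
\item[(a)] for $s\in T_n$, the sequence $(p_{s\frow v})_{v\le n}$ is an
$(n,\beta_n)$-fan below $p_s$ and lies in $\D$;
\item[(b)] if $s\equiv_\gamma t$, then $p_s(\gamma)$ and $p_t(\gamma)$
are the same name;
\item[(c)] each element of the countable set $S=\bigcup_s\supt(p_s)$
equals $\beta_n$ for infinitely many $n$.
\end{enumerate}
The usual bookkeeping chooses the $\beta_n$ so that (c) holds.

\smallskip\noindent\emph{Construction of the $p_s$.}
Given level $n$ and $\beta_n$, let $\delta=\max_{k\le n}\beta_k$, and
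put $r_t=p_t\rest\delta$ for $t\in T_n$. Do the following for each
$s\in T_n$ in turn. Choose an $(n,\delta)$-fan $F_s\in\D$ below
$r_s\frow p_s\rest[\delta,\alpha)$, let $r$ be its root, and replace
$r_t(\gamma)$ by $r(\gamma)$ whenever $\gamma<\delta$ and
$t\equiv_\gamma s$. For fixed $t$ these $\gamma$ form an initial
segment of $\delta$ on which $r_t$ agreed with $r_s$. So each $r_t$ is
strengthened, and $r_s$ becomes $r$. The $r_t$ still satisfy (b),
because each $\equiv_\gamma$ is an equivalence relation.

When all $s$ have been treated, replace the root of each $F_s$ by the
final $r_s$. If $\beta_n<\delta$, split the resulting fan at $\beta_n$.
Call the outcome $(p_{s\frow v})_{v\le n}$. Then (a) holds, as $\D$ is
open. To check (b), let $s\frow u\equiv_\gamma t\frow v$. If
$\gamma\ge\delta$, the two nodes are equal. If $\gamma<\delta$, then
$r_s(\gamma)=r_t(\gamma)$, and both conditions have this name at
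$\gamma$ unless $\gamma=\beta_n$. In that case $u=v$, and both have the
name $r_s(\gamma)^n_v$.

\smallskip\noindent\emph{Construction of $q$.}
We define $q$ by recursion, with support contained in $S$, so that for
each $\gamma\le\alpha$ the condition $q\rest\gamma$ forces the tree
\[
A_\gamma=\{s\in T:p_s\rest\gamma\in G_\gamma\}
\]
to meet every level of $T$. We have $A_0=T$. At a limit $\gamma$ the
requirement is preserved, since by \eqref{limit} $A_\gamma$ is the
decreasing intersection of the earlier trees, whose levels are finite.
If $\gamma\notin S$, let $q(\gamma)$ be trivial; then
$A_{\gamma+1}=A_\gamma$.

Let $\gamma\in S$, and work in $V[G_\gamma]$ with
$q\rest\gamma\in G_\gamma$. By K\"onig's lemma $A_\gamma$ has a branch
$z$. Let
\[
B=\{s\in T:s(k)=z(k)\text{ for all }k<|s|\text{ with }\beta_k<\gamma\}.
\]
For $s\in B$, (b) gives
$p_s\rest\gamma=p_{z\rest|s|}\rest\gamma\in G_\gamma$. So by (a) and
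(c), the values $K_s$ of the names $p_s(\gamma)$, $s\in B$, satisfy the
hypothesis of Lemma \ref{one}, with patterns at those $n$ for which
$\beta_n=\gamma$. That lemma gives a condition forcing $A_{\gamma+1}$
to meet every level. Let $q(\gamma)$ be a name for such a condition.

In the end $q$ forces that $A_\alpha$ has a branch. In particular it
forces $p\in G_\alpha$, so we may assume $q\le p$.
\end{proof}

\subsubsection{Separating a new real}
Let $\dot x$ be a $\PP_\alpha$-name for an element of $2^\om$. A
sequence $(p_v)_{v\le n}$ \emph{separates} $\dot x$ if there are
distinct binary strings $a_v$, all of the same length, with
$p_v\forces a_v\su\dot x$.

\begin{lemma}\label{separate}
If $\beta<\alpha$ and $p\forces\dot x\notin V[G_\beta]$, then for every
$n$ some $(n,\beta)$-fan below $p$ separates $\dot x$.
\end{lemma}

\begin{proof}
Take any $(n,\beta)$-fan $(p_v)_{v\le n}$ below $p$ and a generic
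$G_\beta$ containing its root. In $V[G_\beta]$ let $U_v$ be the tree of
all strings $a$ such that $p'\forces a\su\dot x$ for some $p'\le p_v$
with $p'\rest\beta\in G_\beta$. If we extend $G_\beta$ to a generic
$G_\alpha$ containing $p_v$, then the value of $\dot x$ is a new branch
of $U_v$. A binary tree with infinitely many levels of size at most $n$
has only isolated branches, and so acquires no new ones. Hence, for
large $m$, every $U_v$ has more than $n$ nodes of length $m$.

Choose distinct $a_v\in U_v$ of length $m$, with witnesses $p'_v$, and
choose $r\in G_\beta$ below all the $p'_v\rest\beta$. The finitely many
conditions $r\frow p'_v\rest[\beta,\alpha)$ form, in $V$, the required
fan.
\end{proof}

\subsection{Keeping $\hm(c_{\min})$ small}\label{small}
For the rest of this section $\chi$ is the random graph. We color pairs
of binary strings of equal length by the parity of $\Delta$.

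\begin{lemma}[Alon; see {\cite[Section 4]{GGK}}]\label{alon}
For every $n$ there is $N$ with the following property. Whenever
$a_0,\dots,a_N$ are distinct binary strings of equal length, there is
an embedding $\iota$ of $\chi_n$ into $\chi_N$ such that
$\{a_{\iota(v)}:v\le n\}$ is homogeneous.
\end{lemma}

\begin{proof}
For a set $A$ of strings of equal length, let $h_i(A)$ be the largest
size of a homogeneous subset of color $i$. Then $|A|\le h_0(A)h_1(A)$,
by induction on $|A|$. Indeed, if $|A|>1$, divide $A$ into $A'$ and
$A''$ according to the first digit at which its members disagree. If
that place has parity $i$, then $h_i(A)\ge h_i(A')+h_i(A'')$, while
$h_{1-i}(A)\ge h_{1-i}(A'),h_{1-i}(A'')$. So among any $k^2$ strings
some $k$ form a homogeneous set.

It therefore suffices to find a coloring on $k^2$ points, for some $k$,
in which every $k$ points contain a copy of $\chi_n$, and to embed it
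into some $\chi_N$. We may assume $n\ge1$. Let $\ell>n$ be prime, put
$k=(n+1)\ell$, and color the pairs from $k^2$ points independently by
fair coins. Identify a given set of $k$ points with
$\{0,\dots,n\}\times\mathbb Z_\ell$. No two of the $\ell^2$ lines
$\{(v,av+b):v\le n\}$, $a,b\in\mathbb Z_\ell$, share a pair. So they
are copies of $\chi_n$ independently, each with probability at least
$\varepsilon=2^{-\binom{n+1}2}$. The probability that some $k$ points
contain no copy is thus at most $k^{2k}(1-\varepsilon)^{\ell^2}$, which
is less than $1$ for large $\ell$.
\end{proof}

\begin{lemma}\label{cover}
Suppose that $p\in\PP_\alpha$ forces $\dot x\notin V[G_\beta]$ for all
$\beta<\alpha$. Then some $q\le p$ forces $\dot x$ into a
$c_{\min}$-homogeneous set coded in $V$.
\end{lemma}

\begin{proof}
For $i\in2$ let $\D_i$ be the open set of sequences that separate
$\dot x$ by strings forming a homogeneous set of color $i$.

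\begin{claim}
Given $p'\le p$, numbers $n_0,n_1$ and ordinals
$\gamma_0,\gamma_1<\alpha$, there is $i\in2$ such that $\D_i$ contains
an $(n_i,\gamma_i)$-fan below $p'$.
\end{claim}

Let $n=\max(n_0,n_1)$ and $\beta=\max(\gamma_0,\gamma_1)$, and take $N$
from Lemma \ref{alon}. By Lemma \ref{separate}, some $(N,\beta)$-fan
$(p_v)_{v\le N}$ below $p'$ separates $\dot x$. Lemma \ref{alon}
selects from it an $(n,\beta)$-fan $(p_{\iota(v)})_{v\le n}$ that lies
in some $\D_i$. Keep its first $n_i+1$ entries, and split them at
$\gamma_i$ if $\gamma_i<\beta$. This proves the claim.

If $\D_0$ is not rich below $p$, as witnessed by $p'$, $n_0$ and
$\gamma_0$, then the claim shows that $\D_1$ is rich below $p'$. In
either case Lemma \ref{fusion} applies to some $\D_i$, and gives
$q\le p$ and $(p_s)_{s\in T}$. Put $a_\emptyset=\emptyset$, and for
$s\in T_n$ let the strings $a_{s\frow v}$ witness
$(p_{s\frow v})_{v\le n}\in\D_i$. Then $q$ forces $\dot x$ into
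\[
H=\{y\in2^\om:\exists z\in\Omega\ \forall n\ (a_{z\rest n}\su y)\}.
\]
We check, in any extension of $V$, that $H$ is homogeneous. For
$s\in T_n$ the $n+1$ strings $a_{s\frow v}$ are distinct, so their
common length is at least $\log_2(n+1)$. Therefore distinct
$y,y'\in H$ have distinct witnesses $z,z'$. If these pass through
$s\frow u$ and $s\frow v$ with $u\ne v$, then
$\Delta(y,y')=\Delta(a_{s\frow u},a_{s\frow v})$, which has parity $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(2)]
Let $x\in2^\om$ in $V[G]$, and let $\alpha$ be least with
$x\in V[G_\alpha]$. If $\alpha=0$, then $\{x\}$ is a
$c_{\min}$-homogeneous set coded in $V$. Otherwise $x$ lies in such a
set by Lemma \ref{cover} and genericity. By CH in $V$ there are only
$\aleph_1$ codes, so $\hm(c_{\min})=\aleph_1$ in $V[G]$. Lemma
\ref{large} gives $\aleph_2\le\hm(c_{\max})\le2^{\aleph_0}$, and then
$2^{\aleph_0}=\aleph_2$ by Lemma \ref{count}.
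\end{proof}

\section{Continuous versus Lipschitz functions}\label{plane}

\begin{proof}[Proof of Theorem \ref{B}]
Use the same iteration with $\chi(u,v)=\min(u,v)\bmod2$.

\smallskip\noindent\emph{Lipschitz functions.}
Replace each digit $x(n)$ of $x\in\Omega$ by the binary block of length
$2n+2$ whose only $1$ is in place $x(n)$, counting from $0$. This
embeds $c_\chi$ into $c_{\min}$. By Lemma \ref{large},
$\hm(c_{\min})\ge\aleph_2$ in $V[G]$.

Let $\varepsilon_n=2^{-n^2}$ and $\rho_n=\sum_{k>n}\varepsilon_k$, so
that $\rho_n/\varepsilon_n\to0$. Define $e:2^\om\to\R^2$ by
\[
e(z)=\Bigl(\sum_{n\text{ even}}z(n)\varepsilon_n,\
           \sum_{n\text{ odd}}z(n)\varepsilon_n\Bigr).
\]
If $e(z)$ and $e(z')$ lie on the graph of an $L$-Lipschitz function and
$n=\Delta(z,z')$ is odd, then $\varepsilon_n-\rho_n\le L\rho_n$. This
bounds $n$ in terms of $L$. So the preimage of the graph is a finite
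union of $c_{\min}$-homogeneous sets. The same holds for reflected
graphs, with the parities exchanged. Hence $\aleph_1$ Lipschitz
functions do not suffice.

\smallskip\noindent\emph{Continuous functions.}
We first show that each point $(x,y)$ of $2^\om\times2^\om$ in $V[G]$
lies in a thin set coded in $V$. Let $\alpha$ be least with
$x,y\in V[G_\alpha]$. We may assume that $\alpha>0$ and, by symmetry,
that $x$ belongs to no earlier model. Take $\PP_\alpha$-names
$\dot x,\dot y$, and let $p$ be any condition that forces this.

Let $\D$ be the open set of sequences $(p_v)_{v\le n}$ that separate
$\dot x$ and whose entries decide $\dot y\rest n$. It is rich below
$p$: take a fan from Lemma \ref{separate} and strengthen its entries
one at a time, each time passing the stronger root on to the other
entries. Apply Lemma \ref{fusion}, and let $a_s$ and $b_s$ be the
resulting initial segments of $\dot x$ and $\dot y$ decided by $p_s$.
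Then $q$ forces $(\dot x,\dot y)$ into the compact set
\[
\{(x',y'):\exists z\in\Omega\ \forall n>0\
(a_{z\rest n}\su x'\text{ and }b_{z\rest n}\su y')\}.
\]
This set is thin, because $x'$ determines $z$ and $z$ determines $y'$.
By genericity $(x,y)$ lies in such a set.

So $\aleph_1$ thin sets cover the square in $V[G]$, where
$\aleph_1<2^{\aleph_0}$. By Lemma \ref{count} the irrationals are a
union of $\aleph_1$ compact sets. Each is homeomorphic to a subset of
$2^\om$, so the product of any two is covered by $\aleph_1$ compact
graphs and reflected graphs of partial functions. A function with
compact graph is continuous and has compact domain, so it extends
continuously to $\R$. Constant functions cover the points with a
rational coordinate.
\end{proof}

\section{Concluding remarks}

In Part II the random graph is used only in Lemma \ref{alon}. The
fusion and separation lemmas do not depend on $\chi$, which is why one
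construction serves for both models. In each of them the continuum is
$\aleph_2$, so the argument says nothing about the question, raised in
\cite{GGK}, whether $\aleph_1<\hm(c_{\min})<2^{\aleph_0}$ is
consistent.

\end{document}
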